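# A central limit theorem at Killing horizons: tunnelling and Hawking radiation for interacting and composite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scaling limit of a scalar quantum field towards a Killing horizon in any spacetime dimension $d\ge3$. The results of Moretti and Pinamonti in $3+1$ dimensions, and of Bussola and Dappiaggi in $2+1$, concern a two-point function with the singularity of a free field. We allow any short-distance dimension $\Delta\ge(d-2)/2$ and determine the limit of all correlation functions. Under local hypotheses which involve no field equation, the limit is an explicit Gaussian field, thermal at the Hawking temperature, even if the theory is interacting at short distances. We verify the hypotheses for Wick polynomials in Hadamard states at an arbitrary Killing horizon, and for Wightman fields with power-law scaling at a Rindler horizon. The latter include the $\phi^4_3$ model, treated non-perturbatively, and scalar conformal fields, for which the result carries over to the BTZ black hole.

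## 1 Introduction

Hawking radiation [1] is governed by the short-distance behaviour of quantum correlations near the horizon [2, 3]. Parikh and Wilczek described it as a tunnelling process with probability $e^{-\beta_HE}$ [4], and Moretti and Pinamonti gave this picture a field-theoretic meaning [5]. They squeezed two test functions onto a Killing horizon in four dimensions and proved that a two-point function with the Hadamard leading singularity has a universal thermal limit. Bussola and Dappiaggi proved the same in three dimensions and asked whether it holds for $d>4$ [6]. The method has since been extended to spherically symmetric trapping horizons [7] and applied to Vaidya spacetimes [8].

These results have two limitations. First, they concern only the two-point function, which does not determine the statistics of an interacting field. Second, they require the singularity of a free field, which excludes composite fields and anomalous dimensions. The closest result with interaction is that of Collini, Moretti and Pinamonti, who checked this requirement at one loop for $\phi^3$ at a Rindler horizon [9].

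Quantization on the horizon itself does not remove these limitations. Free fields can be restricted to a null surface, where they have no transverse correlations [3, 10]. Fields with infinite Källén–Lehmann mass, already the Wick square, cannot be restricted in this way [11, 12]; see [13] for early work on null planes. The Bisognano–Wichmann and Sewell theorems [14] do give thermality for interacting fields, but they concern invariant states and do not compute correlation functions.

In this paper we remove both limitations. For a field of dimension $\Delta=\frac{d-2}{2}+2h$, we multiply the squeezed field by $\lambda^h$, where $\lambda$ is the distance from the horizon. We prove that all its correlation functions converge to those of a Gaussian thermal field which depends on the theory only through $\Delta$ and a normalization. For a Klein–Gordon field this answers the question of [6] and adds all higher correlation functions. For $h>0$ it gives a new family of thermal spectra.

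The mechanism is a central limit theorem. A layer of thickness $\lambda$ around the horizon consists of about $\lambda^{-(d-2)/2}$ cells of transverse width $\sqrt\lambda$, and distant cells commute. The geometry of one cell is a Penrose limit [15], and on it we impose a scaling hypothesis in the spirit of [16]. That commutators of fluctuations become numbers is familiar from lattice systems [17], and the combination of locality with energy-decreasing operators goes back to Buchholz [18]. Here, however, the fields are unbounded, and there is neither a mass gap, nor a translation symmetry, nor an assumption of summable correlations. The main step is a bound on all moments, obtained by iterating over scales.

Section 2 states and proves the theorem and computes the spectrum of the limit. Section 3 verifies the hypotheses in models. Two estimates for Wightman fields are proved in the appendix.

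## 2 Tunnelling processes in $d\ge 3$ dimensions

### 2.1 General setting

Let $(M,g)$ have dimension $d=n+2\geq 3$. Let $\mathcal H$ be a local Killing horizon in the sense of [5, 6], with Killing field $K$ and constant surface gravity $\kappa>0$. Put $\beta_H=2\pi/\kappa$. Take Gaussian null coordinates $(v,r,y)$ with $K=\partial_v$ and $\mathcal H=\{r=0\}$, and set $U=e^{\kappa v}$, $V=-2re^{-\kappa v}/\kappa$. Then
$$g=-dU\,dV+V^2a_0\,dU^2+Va_i\,dU\,dy^i+\gamma_{ij}\,dy^idy^j,\qquad K=\kappa(U\partial_U-V\partial_V).$$
The coefficients are smooth, and on $\mathcal H=\{V=0\}$ the matrix $\gamma_{ij}$ depends only on $y$. We write $dA=\sqrt{\det\gamma}\,dy$. The exterior is $V<0$ and the interior is $V>0$.

We work in a small box $\mathcal O=I\times(-V_0,V_0)\times Y$, whose closure lies in the chart and in a geodesically convex set. On it $\mathsf t=\partial_U+\partial_V$ is timelike and future directed. The squared geodesic distance is denoted by $\sigma$.

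For $y\in Y$ define
$$\Lambda_{\lambda,y}(U,V,z)=(U,\lambda V,y+\sqrt\lambda\,z),\qquad g_{\lambda,y}=\lambda^{-1}\Lambda_{\lambda,y}^*g .$$
The metric $g_{\lambda,y}$ is smooth in $(\sqrt\lambda,y)$, including at $\lambda=0$, where it is the flat metric $-dU\,dV+\gamma_{ij}(y)dz^idz^j$. Geodesics depend smoothly on the metric. Hence $\lambda^{-1}\sigma(\Lambda_{\lambda,y}x,\Lambda_{\lambda,y}x')$ is smooth in the same parameters and tends to
$$\sigma_y(x,x')=-(U-U')(V-V')+|z-z'|^2_{\gamma(y)} .$$
In particular $\sigma=|y-y'|_{\gamma(y)}^2+O(|y-y'|^3)$ on $\mathcal H$. After shrinking $Y$, there are therefore constants $C_0,C_1>0$ with
$$\sigma(x,x')\ge C_0|y-y'|^2-C_1(|V|+|V'|)\quad\text{on }\mathcal O\times\mathcal O. \tag{1}$$

### 2.2 Correlation functions and their scaling behaviour

Let $\omega$ be a state on a unital $*$-algebra $\mathcal A$. We work in its GNS representation, with cyclic vector $\Omega$ and domain $\mathcal A\Omega$. Let $\phi(f)\in\mathcal A$, $f\in C_0^\infty(\mathcal O)$, be a hermitian scalar field, smeared with the metric volume, whose correlation functions $\omega_k$ are distributions. Let $\mathcal A'$ be the $*$-algebra of elements of $\mathcal A$ which commute with all these $\phi(f)$.

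Fix $\Delta=\frac n2+2h$ with $h\ge0$. For $\psi\in C_0^\infty(I\times\mathbb R^{n+1})$ and small $\lambda$, define the *cell field* with centre $y$ by
$$\phi_{\lambda,y}(\psi)=\lambda^{(\Delta-d)/2}\,\phi(\psi\circ\Lambda_{\lambda,y}^{-1}).$$
This is $\lambda^{\Delta/2}\phi\circ\Lambda_{\lambda,y}$ smeared with the volume of $g_{\lambda,y}$. We make five assumptions. The estimates in them are for $\lambda\to0^+$, uniformly for centres in compact sets and test functions in bounded sets.

- **(H1) Locality.** $[\phi(f),\phi(f')]=0$ if $\sigma>0$ on $\operatorname{supp}f\times\operatorname{supp}f'$.
- **(H2) Spectrum condition.** Every $(x,\xi;x',\xi')\in WF(\omega_2)$ satisfies $\xi(\mathsf t)\le0\le\xi'(\mathsf t)$.
- **(H3) Scaling bounds.** For every $k$, $\omega\big(\phi_{\lambda,y}(\psi_1)\cdots\phi_{\lambda,y}(\psi_k)\big)=O(1)$.
- **(H4) Leading singularity.** There is $c>0$ such that, for each $y$, $\lambda^\Delta\omega_2(\Lambda_{\lambda,y}x,\Lambda_{\lambda,y}x')\to c\,(\sigma_y)_+^{-\Delta}$ as distributions. The subscript $+$ denotes the Wightman prescription $U-U'-i0$, $V-V'-i0$.
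- **(H5) Clustering.** There is $\delta\in(0,\frac12]$ such that $\omega(AB)-\omega(A)\omega(B)=O(\lambda^\delta)$ whenever $A$ is a product of two cell fields centred at $y$, $B$ is a product of two centred at $y'$, and $|y-y'|\ge\lambda^\delta$.

The rescaled higher correlation functions are not assumed to converge, nor to be close to Gaussian. The state need not be invariant under $K$.

Fix compact sets $I_0\subset I$ and $Y_0\subset Y$, and a cutoff $\theta\in C_0^\infty(-V_0,V_0)$ equal to $1$ near $0$. Let $\mathcal S$ be the space of Schwartz functions supported in $I_0\times\mathbb R\times Y_0$. For $f\in\mathcal S$ and $0<\lambda\le1$ put
$$\Phi_\lambda(f)=\lambda^h\phi(\theta f_\lambda),\qquad f_\lambda(U,V,y)=\lambda^{-1}f(U,V/\lambda,y).$$
If $f$ has compact support and $\lambda$ is small, the cutoff has no effect. For $h=0$ this is the scaling used in [5, 6].

If $h>0$, we call every $f\in\mathcal S$ *admissible* and put $b=h$. If $h=0$, we call $f$ admissible when $\int f\,dV=0$, as in [5, 6], and put $b=1$. With $\hat f(U,p,y)=\int fe^{ipV}dV$, define for admissible functions
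$$w(f,f')=C_\Delta\int dA(y)\int \frac{dU\,dU'}{(i(U-U')+0)^{2h}}\int_0^\infty dp\;p^{2h-1}\hat f(U,-p,y)\,\hat f'(U',p,y),\qquad C_\Delta=\frac{c\,\pi^{n/2}}{4\Gamma(\Delta)} . \tag{2}$$

**Theorem.** *Assume (H1)–(H5) and let $f_1,\dots,f_k$ be admissible.*

*(a) For every $Q\in\mathcal A'$, and in particular for $Q=1$,*
$$\lim_{\lambda\to0^+}\omega\big(Q\,\Phi_\lambda(f_1)\cdots\Phi_\lambda(f_k)\big)=\omega(Q)\sum_{\text{pairings}}\ \prod_{\text{pairs }i<j}w(f_i,f_j).$$
*The sum is zero for odd $k$. At finite $\lambda$, Wick's rule holds up to $O(\lambda^\varepsilon)$ for every $\varepsilon<\min(\delta/2,b)$.*

*(b) Suppose that $\mathcal A'\Omega$ is dense, that the $f_i$ are real, and that the $\Phi_\lambda(f_i)$ have self-adjoint extensions. Then for any choice of extensions and every density matrix $\varrho$,*
$$\operatorname{Tr}\big(\varrho\,e^{i\Phi_\lambda(f_1)}\cdots e^{i\Phi_\lambda(f_k)}\big)\to\exp\Big(-\tfrac12\sum_iw(f_i,f_i)-\sum_{i<j}w(f_i,f_j)\Big).$$

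*(c) In the exterior, the limit state is KMS for the flow of $K$ at inverse temperature $\beta_H$. At outgoing energy $E$, the spectral weight of the correlations across the horizon is $e^{i\pi h}e^{-\beta_HE/2}$ times that of the exterior correlations.*

### 2.3 Evaluation of the limit

Estimates on vectors refer to the norm, and all estimates are uniform for test functions in bounded subsets of $\mathcal S$. For multilinear expressions this is equivalent to a bound by a product of seminorms. We write $O(\lambda^{a-})$ for "$O(\lambda^{a'})$ for every $a'<a$".

A *commutator of order $m$* is $[\Phi_\lambda(f_1),[\Phi_\lambda(f_2),\dots,\Phi_\lambda(f_m)]\dots]$, so that order one means a single field. A *word* is a product of such commutators applied to $\Omega$.

**Lemma 1.** *Let $F_\lambda(f_1,\dots,f_k)$ be a multilinear expression built from words and expectation values of the $\Phi_\lambda(f_i)$. If $F_\lambda=O(\lambda^a)$ for functions supported in $|V|\le1$, then $F_\lambda=O(\lambda^a)$ on $\mathcal S$.*

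*Proof.* Write $f_i=\sum_{l\ge0}f_{i,l}$, where $f_{i,l}$ is supported in $|V|\le2^l$ and its seminorms decrease faster than any power of $2^{-l}$. In each term of the expansion of $F_\lambda$, let $R=2^{l}$ for the largest $l$ which occurs.

If $R\lambda\le1$, apply the hypothesis using $\Phi_\lambda(f)=R^{-h}\Phi_{R\lambda}\big(Rf(U,RV,y)\big)$. If $R\lambda>1$, use the crude bound $O(\lambda^{-L})$, valid for some $L$ because the $\omega_j$ are distributions. In both cases the term is at most $\lambda^a$ times a fixed power of $R$ times seminorms of the pieces. The piece with the largest $l$ makes the series converge. ∎

**Lemma 2.** *(i) A word whose commutators have orders $m_1,\dots,m_r$ is $O\big(\lambda^{\frac n4\sum_a(m_a-2)}\big)$.*

*(ii) If $Z=[\Phi_\lambda(f),\Phi_\lambda(f')]$, then $(Z-\omega(Z))\Omega=O(\lambda^{\delta/2})$.*

*(iii) If $f$ and $f'$ are admissible, then $\omega(Z)\to w(f,f')-w(f',f)$.*

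*Proof.* In (i) and (ii) we may assume that the test functions are supported in $|V|\le1$ and that $\lambda$ is small. Choose $\chi\in C_0^\infty(\mathbb R^n)$ with $\int\chi=1$. Then
$$\Phi_\lambda(f)=\lambda^{-n/4}\int dy\;\phi_{\lambda,y}(\psi_y),\qquad\psi_y(U,V,z)=f(U,V,y+\sqrt\lambda z)\chi(z). \tag{3}$$
The $\psi_y$ form a bounded set. By (H1) and (1), two of these cell fields commute when their centres are more than $C_2\sqrt\lambda$ apart, for some constant $C_2$.

(i) We first show that a product of cell fields with arbitrary centres, applied to $\Omega$, is $O(1)$. Group the centres into clusters by joining those at distance at most $C_2\sqrt\lambda$. The product becomes $A_1\cdots A_r$, where each $A_a$ belongs to one cluster and commutes with the other factors and their adjoints. Within a cluster we can pass to a common centre by a bounded translation in $z$, so (H3) applies to it. Since
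$$\|A_1\cdots A_r\Omega\|^2\le\|A_1^*A_1\Omega\|\;\|A_2^*A_2\cdots A_r^*A_r\Omega\|,$$
the claim follows by induction on $r$.

Now insert (3) into a commutator of order $m$. The integrand vanishes unless the $m$ centres form one cluster, which is a set of volume $O(\lambda^{n(m-1)/2})$. The prefactor is $\lambda^{-nm/4}$, and (i) follows.

(ii) Let $\psi'_y=f'(U,V,y+\sqrt\lambda z)\chi'(z)$, where $\chi'\in C_0^\infty$ equals $1$ on a large ball. Locality and (3) give
$$Z=\int dy\;[\phi_{\lambda,y}(\psi_y),\phi_{\lambda,y}(\psi_y')]. \tag{4}$$
Hence $\|(Z-\omega(Z))\Omega\|^2$ is a double integral of bounded covariances. The region $|y-y'|<\lambda^\delta$ has volume $O(\lambda^{n\delta})$. Elsewhere the covariance is $O(\lambda^\delta)$ by (H5).

(iii) By (i) the forms $\omega(Z)$ are equicontinuous, so it suffices to treat compactly supported admissible functions. In (4), the test functions converge to $f(U,V,y)\chi(z)$ and $f'(U,V,y)\chi'(z)$, and the volume density converges to $\frac12\sqrt{\det\gamma(y)}$. Put $\Sigma=(i(U-U')+0)(i(V-V')+0)$. Then (H3), (H4) and dominated convergence in $y$ give
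$$\lim\omega(Z)=\frac c4\int dA\int dU\,dV\,dU'dV'\,f(U,V,y)f'(U',V',y)\int_{\mathbb R^n}\!d\zeta\,\big[(\Sigma+|\zeta|^2)^{-\Delta}-(\bar\Sigma+|\zeta|^2)^{-\Delta}\big].$$
For $h>0$ the result follows from
$$\int_{\mathbb R^n}\frac{d\zeta}{(\Sigma+|\zeta|^2)^{\Delta}}=\frac{\pi^{n/2}\Gamma(2h)}{\Gamma(\Delta)}\,\Sigma^{-2h},\qquad\frac{\Gamma(2h)}{(iV+0)^{2h}}=\int_0^\infty p^{2h-1}e^{-ipV}dp .$$
The square bracket is a distribution supported in the causal cone and holomorphic in $\Delta$. For functions with $\int f\,dV=\int f'dV=0$, formula (2) is continuous as $h\downarrow0$. The case $h=0$ follows. ∎

**Lemma 3.** *If $\hat f$ is supported in $p\le-\frac12$, then $\Phi_\lambda(f)\Omega=O(\lambda^\infty)$.*

*Proof.* Insert $f=(2\pi)^{-1}\int\hat fe^{-ipV}dp$ into $\|\Phi_\lambda(f)\Omega\|^2$. This gives $\lambda^{2h-2}$ times an integral over $p,p'\le-\frac12$ of localized Fourier transforms of $\omega_2$ at the covectors $\lambda^{-1}(|p|\,dV,-|p'|\,dV)$. The localizing functions lie in a bounded set and decrease rapidly in $p$ and $p'$. Since $dV(\mathsf t)=1$, the closed cone $\{(a\,dV,-a'dV):a,a'\ge0\}$ does not meet $WF(\omega_2)$, by (H2). The transforms therefore decrease rapidly. ∎

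**Lemma 4.** *Let $\Psi$ be a word which is $O(\lambda^{a-})$, where $a=\infty$ is allowed. If $Z$ is a commutator of order $m$, then $Z\Psi=O(\lambda^{a+n(m-2)/4-})$.*

*Proof.* For $N=2,4,8,\dots$, repeated use of the Cauchy–Schwarz inequality gives
$$\|Z\Psi\|\le\|\Psi\|^{1-1/N}\,\|(Z^*Z)^{N/2}\Psi\|^{1/N}.$$
By Lemma 2(i), the last factor is $O(\lambda^{n(m-2)/4-L/N})$ with $L$ independent of $N$. Take $N$ large. ∎

*Iteration over scales.* Lemma 2(i) allows a loss of $\lambda^{-n/4}$ for each single field. To remove it, we separate creation and annihilation parts from a low-frequency part, and treat the latter at the next scale.

Let $\eta\in C_0^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$. Write $f=f^-+f^0+f^+$, where $\widehat{f^0}=\eta\hat f$ and $\widehat{f^\pm}$ is supported in $\pm p\ge\frac12$. By Lemma 3, both $\Phi_\lambda(f^-)$ and $\Phi_\lambda(f^+)^*$ annihilate $\Omega$ up to $O(\lambda^\infty)$.

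Define $T$ by $\widehat{Tf}(p)=\eta(p/2)\hat f(p/2)$. Then
$$\Phi_\lambda(f^0)=2^{-h}\Phi_{2\lambda}(Tf),\qquad\widehat{T^jf}(p)=\eta(p/2)\hat f(2^{-j}p)\quad(j\ge1).$$
Thus the sequence $T^jf$ is bounded in $\mathcal S$. If $f$ is admissible, the sequence $2^{j(b-h)}T^jf$ is bounded and admissible.

For $F_\lambda$ as in Lemma 1, write $\mathbf f=(f_1,\dots,f_k)$ and put $G_\lambda(\mathbf f)=F_\lambda(\mathbf f)-F_\lambda(f_1^0,\dots,f_k^0)$. This is a finite sum of values of $F_\lambda$, each with at least one argument of the form $f_i^\pm$. Choosing $J$ with $\frac12<2^J\lambda\le1$, we obtain
$$F_\lambda(\mathbf f)=\sum_{j=0}^{J-1}2^{-jkh}G_{2^j\lambda}(T^j\mathbf f)+2^{-Jkh}F_{2^J\lambda}(T^J\mathbf f). \tag{5}$$

**Lemma 5.** *For all $f_i\in\mathcal S$, $\ \Phi_\lambda(f_1)\cdots\Phi_\lambda(f_k)\Omega=O(\lambda^{0-})$.*

*Proof.* We use induction on $k$; the case $k=0$ is trivial. Assume the claim for fewer than $k$ fields.

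Then every word with fewer than $k$ single fields is $O(\lambda^{0-})$. To see this, move the commutators of order at least two to the left of the single fields. Each transposition produces an additional word with one single field less, which is treated in the same way. Lemma 4 bounds the reordered word. In particular, the factors of a product of $k$ fields can be permuted at a cost $O(\lambda^{0-})$.

Let $\Psi$ be a product of $k-1$ fields applied to $\Omega$. Moving $\Phi_\lambda(f^-)$ to the right and using Lemmas 3 and 4 gives $\Phi_\lambda(f^-)\Psi=O(\lambda^{0-})$. The same argument applies to $X^*$, where $X=\Phi_\lambda(f^+)$. Hence
$$\|X\Psi\|^2=\|X^*\Psi\|^2+\langle\Psi,[X^*,X]\Psi\rangle=O(\lambda^{0-}).$$

So for $F_\lambda=\Phi_\lambda(f_1)\cdots\Phi_\lambda(f_k)\Omega$ we have $G_\lambda=O(\lambda^{0-})$. The sum in (5) has $O(|\log\lambda|)$ terms, each $O(\lambda^{0-})$, and the last term is bounded. ∎

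*Proof of (a): Wick's rule.* Write $X_i=\Phi_\lambda(f_i)$ and
$$D_k=\omega(QX_1\cdots X_k)-\omega(Q)\sum_{\text{pairings}}\prod\omega(X_iX_j).$$
Put $\varepsilon_0=\min(\delta/2,b)$. We show by induction that $D_k=O(\lambda^{\varepsilon_0-})$ for admissible functions, starting from $D_0=0$.

If $A$ is a product of fields, then $\|AQ^*\Omega\|^2\le\|QQ^*\Omega\|\,\|A^*A\Omega\|$. So $AQ^*\Omega=O(\lambda^{0-})$, and $\Phi_\lambda(f^+)^*Q^*\Omega=O(\lambda^\infty)$.

Let $A$ and $A'$ be products of fields and let $Z$ be a commutator of order two. Then
$$\omega(QAZA')=\omega(Z)\,\omega(QAA')+O(\lambda^{\delta/2-}). \tag{6}$$
Indeed, moving $Z$ to the right produces commutators of order three. By Lemmas 4 and 5 they contribute $O(\lambda^{n/4-})$, and $n/4\ge\delta/2$. Once $Z$ acts on $\Omega$, Lemma 2(ii) applies.

Suppose that the $i$-th test function is of type $f^-$. Move $X_i$ to the right and use (6):
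$$\omega(QX_1\cdots X_k)=\sum_{j>i}\omega([X_i,X_j])\;\omega\Big(Q\prod_{l\ne i,j}X_l\Big)+O(\lambda^{\delta/2-}).$$
The sum over pairings obeys the same recursion, because $\omega(X_jX_i)=O(\lambda^\infty)$ for every $j$. The coefficients $\omega([X_i,X_j])$ are bounded by Lemma 2(i). Hence $D_k=O(\lambda^{\varepsilon_0-})$ by the induction hypothesis. A test function of type $f^+$ is treated in the same way, by moving its field to the left.

We can now apply (5) to $F_\lambda=D_k$. For every $0<\varepsilon<\varepsilon_0$,
$$|D_k|\le C\sum_{j<J}2^{-jkb}(2^j\lambda)^\varepsilon+C\,2^{-Jkb}=O(\lambda^\varepsilon).$$

*Proof of (a): the two-point function.* Take $F_\lambda(f,f')=\omega(\Phi_\lambda(f)\Phi_\lambda(f'))$. Lemma 3 gives
$$G_\lambda(f,f')=\omega\big([\Phi_\lambda(f^-),\Phi_\lambda(f')]\big)+\omega\big([\Phi_\lambda(f^0),\Phi_\lambda(f'^+)]\big)+O(\lambda^\infty).$$
By Lemma 2, $G_\lambda$ is bounded and converges to a limit $G_0$. Formula (2) shows that $w(f^+,\cdot)=w(\cdot,f^-)=0$ and $w(f^0,f'^0)=2^{-2h}w(Tf,Tf')$. Lemma 2(iii) therefore gives
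$$G_0(f,f')=w(f,f')-2^{-2h}w(Tf,Tf').$$
The $j$-th term of (5) is $O(2^{-2jb})$ uniformly in $\lambda$, and the last term tends to zero. By dominated convergence,
$$F_\lambda(f,f')\to\sum_{j\ge0}2^{-2jh}G_0(T^jf,T^jf')=w(f,f').$$
This completes the proof of (a). ∎

*Proof of (b).* If $X$ is a self-adjoint extension of a field and $\Psi\in\mathcal A\Omega$, then
$$\Big\|e^{iX}\Psi-\sum_{l<L}\frac{(iX)^l}{l!}\Psi\Big\|\le\frac{\|X^L\Psi\|}{L!}.$$
Apply the product of exponentials to $Q_2\Omega$, with $Q_2\in\mathcal A'$, and replace the factors by Taylor polynomials from right to left. By (a), each error bound converges to $\|Q_2\Omega\|$ times its counterpart in the Fock representation of $w$. There the polynomial vectors are analytic, so the degrees can be chosen in turn to make all these errors as small as we like.

Hence the matrix element between $Q_1\Omega$ and $Q_2\Omega$ converges to $\langle Q_1\Omega,Q_2\Omega\rangle$ times the Fock expectation value, which is the stated exponential. The operators are unitary and $\mathcal A'\Omega$ is dense, so they converge weakly to this multiple of the identity. On bounded sets, weak convergence implies convergence against every density matrix. ∎

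Other adapted charts, such as those of [3, 5, 6], agree with ours on $\mathcal H$, and their coordinate $V$ agrees with ours up to $O(V^2)$. Such a change of chart modifies a compactly supported $f$ by $O(\lambda)$. By Lemma 5 it does not affect the limit in (a).

### 2.4 Thermal spectrum of the limit

We now prove (c). Formula (2) makes sense for arbitrary compact supports in $U>0$, so the flow $(\alpha_tf)(U,V,y)=f(e^{-\kappa t}U,e^{\kappa t}V,y)$ of $K$ acts on its arguments for all $t$. For $f$ compactly supported on one side of the horizon, put
$$\tilde f(\nu,\nu',y)=\int dU\,dV\,|UV|^{-h}\,|V|^{-i\nu}\,U^{i\nu'}f(U,V,y).$$
Then $\alpha_t$ multiplies $\tilde f$ by $e^{i\kappa(\nu+\nu')t}$. The Killing energy is thus the sum of an outgoing part $E=\kappa\nu$ and an ingoing part $\kappa\nu'$.

We use the classical integral
$$\int_{\mathbb R}|\Gamma(h+i\nu)|^2e^{-i\nu t}d\nu=2\pi\,\Gamma(2h)\,\big(2\cosh\tfrac t2\big)^{-2h},\qquad h>0,\ |\operatorname{Im}t|<\pi,$$
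together with its boundary value at $\operatorname{Im}t=\pi$. Define
$$dm_h(\nu')=\frac{|\Gamma(h+i\nu')|^2e^{\pi\nu'}}{2\pi\Gamma(2h)}\,d\nu',$$
and let $m_0$ be its limit as $h\downarrow0$, the unit mass at $0$. The integral gives $(i(U-U')+0)^{-2h}=(UU')^{-h}\int(U/U')^{-i\nu'}dm_h(\nu')$.

The factor in $V$ is computed in the same way. With $|V|=e^{-\kappa\tau}$, the difference $V-V'$ equals $2|VV'|^{1/2}\sinh\frac{\kappa(\tau-\tau')}2$ if $V,V'<0$. It equals $-2|VV'|^{1/2}\cosh\frac{\kappa(\tau-\tau')}2$ if $V<0<V'$. For $f$ supported in the exterior we obtain
$$w(\bar f,f')=\frac{C_\Delta}{2\pi}\int dA\int dm_h(\nu')\int d\nu\;|\Gamma(h+i\nu)|^2\;\overline{\tilde f}\,\tilde f'\times\begin{cases}e^{\pi\nu},&f'\text{ exterior},\\ e^{i\pi h},&f'\text{ interior}.\end{cases} \tag{7}$$
The case $h=0$ follows by continuity, since admissibility cancels the pole at $\nu=0$.

*Case 1: both functions in the exterior.* Exchanging the two arguments of $w$ replaces the weight in (7) by its value at $(-\nu,-\nu')$. This multiplies it by $e^{-2\pi(\nu+\nu')}=e^{-\beta_H\kappa(\nu+\nu')}$, which is the KMS condition. It extends to all correlation functions by Wick's rule.

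*Case 2: functions on opposite sides.* The ratio of the two weights in (7) is $e^{i\pi h}e^{-\beta_HE/2}$. Its squared modulus is the tunnelling factor $e^{-\beta_HE}$ of [4], exactly, at every outgoing energy and for every $\Delta$. ∎

For $h=0$ and $f=\partial_VF$, the function $\tilde f$ carries a factor $\nu$, and $\nu^2|\Gamma(i\nu)|^2=\pi\nu/\sinh\pi\nu$. The two weights become proportional to $E/(1-e^{-\beta_HE})$ and $E/\sinh(\beta_HE/2)$, which are the spectra of [5, 6]. For $h>0$ the exterior weight is $|\Gamma(h+iE/\kappa)|^2e^{\beta_HE/2}$, so the anomalous dimension changes the shape of the spectrum but not its temperature.

## 3 Hawking radiation in concrete models

### 3.1 Hadamard states and Wick polynomials

Let $\varphi$ be a Klein–Gordon field with any mass and curvature coupling, considered on a small globally hyperbolic neighbourhood of $\mathcal O$. After Borel summation of the Hadamard series, the two-point function of a Hadamard state has the local form [3, 19]
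$$\omega_2^\varphi=u\,\sigma_+^{-n/2}+v\log\sigma_++r,\qquad u=c_n\mathfrak D^{1/2}+\sigma u_1,\qquad c_n=\frac{\Gamma(n/2)}{4\pi^{n/2+1}} . \tag{8}$$
Here $u_1$, $v$ and $r$ are smooth, and $\mathfrak D$ is the Van Vleck–Morette determinant. The other truncated functions of a Hadamard state are smooth, and the state extends to the algebra of Wick polynomials [20]. It need not be quasi-free.

**Proposition 1.** *Let $q\ge1$, and let $\phi$ be $:\!\varphi^q\!:$ plus lower Wick powers with smooth real coefficients. In every Hadamard state and at every local Killing horizon with $d\ge3$, (H1)–(H5) hold with $\Delta=qn/2$ and $c=q!\,c_n^q$.*

*Proof.* Wick polynomials are local, which is (H1). Wick's theorem, with normal ordering relative to $\omega_2^\varphi$, writes $\omega_k$ as a finite sum over graphs,
$$\omega_k=\sum_Gs_G(x_1,\dots,x_k)\prod_{i<j}\omega_2^\varphi(x_i,x_j)^{m_{ij}} .$$
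Each vertex has at most $q$ edges and $s_G$ is smooth. If every vertex has exactly $q$ edges, $s_G$ is the combinatorial constant. The distribution $\omega_2^\varphi$ satisfies (H2) [19], and (H2) is stable under products. So $\omega_2$ satisfies it too.

In the normalization $\lambda^{k\Delta/2}$, each edge takes a factor $\lambda^{n/2}$ and each unused leg leaves a factor $\lambda^{n/4}$. Let $\sigma_\lambda$ be the squared distance of $g_{\lambda,y}$. By (8), a rescaled edge is a combination of $(\sigma_\lambda)_+^{-n/2}$, $\log(\sigma_\lambda)_+$ and $1$, with coefficients bounded in $C^\infty$. The last two coefficients tend to zero. The first tends to $c_n$, because $\mathfrak D$ is unchanged by constant rescalings of the metric and equals $1$ in flat space.

It remains to control products of the singular factors. Regard $(\sqrt\lambda,y)$ as additional variables. Each factor is the pull-back of a Minkowski distribution, with Fourier support in the closed positive-energy cone, under the submersion given by the components of $\exp_{x_i}^{-1}x_j$ in an orthonormal frame of $g_{\lambda,y}$. At $\lambda=0$ this map is linear in $x_j-x_i$. So on compact sets and for small $\lambda$, every covector in the wave front set of the factor satisfies $\xi_i(\mathsf t)<0<\xi_j(\mathsf t)$.

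In a non-empty sum of such covectors, the component at the vertex of lowest index cannot vanish. By Hörmander's theorems [21, §8.2] the product exists, and its wave front set contains no covector whose $x$-components all vanish. The product is therefore a smooth function of $(\sqrt\lambda,y)$ with values in distributions. This proves (H3). It also proves (H4), since for $k=2$ only the graph with $q$ edges survives.

For (H5), take $\delta<\frac12$ and $|y-y'|\ge\lambda^\delta$. By (1), $\sigma\ge C\lambda^{2\delta}$ between the two cells. A rescaled edge joining them is therefore smooth, with $C^L$ norm $O(\lambda^{n/2-\delta M})$ for some $M$ depending on $L$ but not on $\delta$. Fix $L$ larger than the order of the distributions inside the cells, and then choose $\delta$ small. The graphs with such an edge, and those with an unused leg, are $O(\lambda^{n/4})$. The remaining graphs cancel against $\omega(A)\omega(B)$. ∎

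For $q=1$ we have $h=0$ and $C_\Delta=1/16\pi$ in every dimension. Thus, for $f=\partial_VF$ and $f'=\partial_VF'$,
$$w(f,f')=-\frac1{16\pi}\int\frac{F(U,V,y)\,F'(U',V',y)}{(V-V'-i0)^2}\,dU\,dV\,dU'dV'dA .$$
For $d=3$ this is the result of [6], and for $d>4$ it answers the question raised there. Our constant is twice the one printed in [6], where the transverse integral runs over a half-line only.

For $q\ge2$ we have $h=(q-1)n/4>0$. The scaling limit of such a field at a point is a Wick power and is not Gaussian, whereas its limit at the horizon is.

### 3.2 Interacting fields at a Rindler horizon

Let $g=-dU\,dV+dy^2$. Let $\phi$ be a hermitian scalar Wightman field in $d\ge3$ with a unique vacuum, and let $\mathcal A$ be its polynomial algebra. Denote the Wightman functions by $W_k$ and put $W_k^{(s)}(x_1,\dots,x_k)=s^{k\Delta}W_k(sx_1,\dots,sx_k)$.

**Proposition 2.** *Suppose that for each $k$ the distributions $W^{(s)}_k$, $0<s\le1$, form a bounded set, and that $W_2^{(s)}\to c\,\sigma_+^{-\Delta}$ as $s\to0$, with $c>0$ and $\Delta\ge n/2$. Then (H1)–(H5) hold with $\delta=\frac14$, and $\mathcal A'\Omega$ is dense.*

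*Proof.* (H1) and (H2) follow from the Wightman axioms, and the density from the Reeh–Schlieder theorem. The map $\Lambda_{\lambda,y}$ is a dilation by $s=\sqrt\lambda$ followed by a boost and a translation. The correlation functions of the cell fields are therefore the $W_k^{(s)}$, which gives (H3) and (H4).

The covariance in (H5) is that of two local polynomials in the rescaled theory, at spatial separation $|a|=|y-y'|/\sqrt\lambda\ge\lambda^{-1/4}$. Split them into hermitian parts and subtract their means. By Appendix A.1 the covariance is $O(|a|^{-n})=O(\lambda^{n/4})$. The constant depends only on the size of the supports and on energy expectation values, which are values of $W_4^{(s)}$ on a bounded set of test functions. It is therefore uniform in $s$. ∎

A non-zero scalar field of scaling dimension $\Delta$ in a conformal Wightman theory satisfies these assumptions, because $W_k^{(s)}=W_k$. So every such field has a Gaussian limit at the horizon, however strongly it interacts.

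**Corollary.** *All parts of the theorem apply to the weakly coupled $\phi^4_3$ model at a Rindler horizon, with $h=0$.*

*Proof.* We use the following known facts.

- At weak coupling the model satisfies the Wightman axioms with a unique vacuum [22], and it is a limit of ferromagnetic lattice models [23].
- Consequently its odd Schwinger functions vanish, and the even ones obey the Gaussian inequality $0\le S_{2k}\le\sum_{\text{pairings}}\prod S_2$ [24].
- By the infrared bound, its Källén–Lehmann measure $\rho$ has total mass $\|\rho\|\le1$ [25].

Take $\Delta=\frac12$. Then $W_2^{(s)}$ is the integral over $d\rho(m^2)$ of the free two-point function of mass $sm$. By dominated convergence it tends to $\frac{\|\rho\|}{4\pi}\sigma_+^{-1/2}$.

Moreover $S_2(x,x')\le(4\pi|x-x'|)^{-1}$. So all the rescaled Schwinger functions are bounded, uniformly in $s$, by those of the massless free field. Appendix A.2 converts this into the boundedness of the $W_k^{(s)}$, and Proposition 2 applies. ∎

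This is a non-perturbative counterpart, in $2+1$ dimensions, of the one-loop computation of [9]. It covers all correlation functions and, through part (b), all normal states.

### 3.3 Conformal fields on the BTZ black hole

The non-extremal BTZ black hole, with horizon radii $r_+>r_-\ge0$, is locally the quadric $X_0^2+X_1^2-X_2^2-X_3^2=1$ [26]. In its exterior,
$$X_0\pm X_2=\sqrt\alpha\,e^{\pm(r_+\vartheta-r_-t)},\qquad X_1\pm X_3=\pm\sqrt{\alpha-1}\,e^{\pm(r_+t-r_-\vartheta)},\qquad\alpha=\frac{r^2-r_-^2}{r_+^2-r_-^2},$$
where $\vartheta$ is the angular coordinate. Put $y=(X_0+X_2)^{-1}$, $U=y(X_1+X_3)$ and $V=y(X_1-X_3)$. These coordinates are regular across the future horizon $V=0$, and
$$g=\frac{-dU\,dV+dy^2}{y^2},\qquad K=\partial_t+\frac{r_-}{r_+}\partial_\vartheta=\kappa(U\partial_U-V\partial_V),\qquad\kappa=\frac{r_+^2-r_-^2}{r_+}.$$

Let $\phi$ be a scalar primary of a three-dimensional conformal Wightman theory. Near a point of the horizon, the corresponding field on BTZ is $y^\Delta\phi$. Smearing it with $f_\lambda$ gives the Minkowski field smeared with $(y^{\Delta-3}f)_\lambda$.

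Part (b) and Proposition 2 therefore apply to every state on BTZ which, near that point, is given by a density matrix in the vacuum representation. In each such state the horizon fluctuations are Gaussian and thermal at $\kappa/2\pi$. Neither the boundary condition at infinity nor stationarity enters.

## 4 Conclusions

We have determined the full scaling limit of a scalar field at a Killing horizon under the local assumptions (H1)–(H5). The limit is the Gaussian field with covariance (2), and it obeys the KMS and tunnelling laws at the Hawking temperature. Of the interaction, only the constants $\Delta$ and $c$ survive.

Two of the assumptions are clearly needed. For $d=2$ there are no transverse directions, and the correlation functions of $\Phi_\lambda$ for a conformal scalar field do not depend on $\lambda$, so a non-Gaussian field stays non-Gaussian. The case $2+1$ is thus the lowest in which the theorem can hold. Clustering cannot be dropped either: a free field multiplied by a classical random variable with two positive values satisfies (H1)–(H4), but its limit is a mixture of Gaussians.

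On general curved backgrounds we have verified the hypotheses for Wick polynomials only. The interacting examples are flat or conformally flat, and Section 3.3 presupposes a conformal theory obeying the Wightman axioms. We do not claim that the rate in part (a) is optimal. It would be natural next to check (H3)–(H5) for an interacting model on a general black hole background, and to treat fields with spin.

## A Two estimates for Wightman fields

### A.1 Uniform clustering

The following is a form of the Araki–Hepp–Ruelle estimate [27]. We give a proof in order to cover every $d\ge3$ and to display the constants.

Let $A$ be a hermitian polynomial localized in a double cone of radius $R$, with $\omega(A)=0$. Let $\mu_A$ be the energy–momentum spectral measure of $A\Omega$. The function
$$\int p^0\cos(\mathbf p\cdot\mathbf x)\,d\mu_A=\frac1{2i}\,\partial_t\,\omega([A,A(t,\mathbf x)])\Big|_{t=0}$$
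vanishes for $|\mathbf x|>2R$ and is bounded by $\langle A\Omega,HA\Omega\rangle$. The projection of $p^0\mu_A$ to spatial momenta therefore has a bounded density.

Since $|\mathbf p|\le p^0$ on the spectrum, it follows that $\mu_A\{E/2<p^0\le E\}\le CE^{d-2}$. Uniqueness of the vacuum gives $\mu_A\{0\}=0$. Summing over dyadic intervals,
$$\mu_A\{p^0\le E\}\le C_R\,\langle A\Omega,HA\Omega\rangle\,E^n . \tag{9}$$

Let $B$ be another such polynomial and let $a$ be a spatial vector with $|a|>4R$. Let $\mu$ be the complex spectral measure of $H$ between $A\Omega$ and $B(0,a)\Omega$. By locality,
$$\int e^{iEt}d\mu=\int e^{-iEt}d\bar\mu\qquad\text{for }|t|<|a|-2R.$$
Choose a real function $\Theta$ with $\Theta(-\infty)=0$ and $\Theta(+\infty)=1$, whose derivative is an even Schwartz function with Fourier support in $[-1,1]$. With $\ell=|a|/2$, the last identity gives $\int\Theta(\ell E)\,d\mu=\int\Theta(-\ell E)\,d\bar\mu$. Since $\Theta(E)+\Theta(-E)=1$,
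$$\omega(A\,B(0,a))=2\operatorname{Re}\int\Theta(-\ell E)\,d\mu(E).$$
The function $\Theta(-E)$ decreases rapidly as $E\to+\infty$. By the Cauchy–Schwarz inequality and (9), $|\mu|([0,E])=O(E^n)$. Hence
$$|\omega(A\,B(0,a))|\le C'_R\,\langle A\Omega,HA\Omega\rangle^{1/2}\langle B\Omega,HB\Omega\rangle^{1/2}\,|a|^{-n}.$$

### A.2 From Euclidean bounds to Wightman bounds

We use the Osterwalder–Schrader theorem [28] in the following form. A Euclidean invariant, symmetric and reflection positive sequence which satisfies the linear growth condition is the continuation of a unique sequence of tempered Wightman distributions of positive type. Clustering is needed only for uniqueness of the vacuum. The linear growth condition holds for any sequence bounded pointwise by the Schwinger functions of the massless free field.

Suppose that the rescaled Schwinger functions $S^{(s)}$ all satisfy that bound. Let $F$ be a test function of $k$ variables, and suppose that $W^{(s)}_{2k}(F^*\otimes F)$ is unbounded in $s$. Choose $s_j$ for which it exceeds $3^j$.

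The theorem applies to $S=\sum_{j\ge1}2^{-j}S^{(s_j)}$, giving Wightman distributions $\mathcal W$. After normalization it also applies to each $S-2^{-j}S^{(s_j)}$. Uniqueness of the continuation and positivity then give
$$\mathcal W_{2k}(F^*\otimes F)\ge2^{-j}W_{2k}^{(s_j)}(F^*\otimes F)>(3/2)^j\qquad\text{for all }j,$$
which is impossible. Since $|W_k^{(s)}(F)|^2\le W_{2k}^{(s)}(F^*\otimes F)$, the $W_k^{(s)}$ are weakly bounded. By the Banach–Steinhaus theorem they form a bounded set.
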